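\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lando's problem on intersecting spheres is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is NP-complete to decide whether two spheres in $3$-space can
intersect so that the circles of intersection form a prescribed pattern
on each sphere. We also construct a pattern that cannot occur opposite
a family of parallel circles.
\end{abstract}

\section{Introduction}
Two embedded spheres in $\mathbb{R}^3$ that meet transversally
intersect in a union of circles, and the position of these circles on
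each sphere is recorded by a tree. In 2010 Lando asked whether any two
trees with the same number of edges arise in this way. Trees that do
are called \emph{friendly}. Rukhovich \cite{Rukhovich} showed that the
degree sequences of the trees give no obstruction. Avvakumov
\cite{Avvakumov} nevertheless found a pair that is not friendly, and
Belousov \cite{Belousov} found a smaller one.

In \cite{Avvakumov} friendliness is characterized by the existence of a
suitable bijection between the edges of the two trees. It can therefore
be decided by exhaustive search, and the existence of a faster
algorithm is left there as an open question. We will show that there is
no polynomial time algorithm unless $\mathrm{P}=\mathrm{NP}$. The
problem is in NP (Corollary \ref{cor:np}), and it is NP-hard even when
one tree has diameter $4$ and the other is a caterpillar (Theorem
\ref{thm:hard}). The number $4$ is best possible: diameter $3$ was
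treated by Kolodzey \cite{Kolodzey}, and that case can be decided in
polynomial time.

The other case studied in \cite{Kolodzey} is the one in which one tree
is a path, so that the circles are parallel on one of the spheres.
Sufficient conditions for friendliness to a path are given there, and
we know of no earlier example of a tree for which it fails. We will
construct one (Theorem \ref{thm:path}). Both of our proofs use
Avvakumov's criterion, which we restate in terms of Stallings' folds
\cite{Stallings}.

\section{Lando's problem is in NP}\label{sec:np}
All trees are finite and have at least one edge. Surfaces and curves
are piecewise linear. We write $E(H)$ for the edge set of a tree $H$.

\subsection{Trees and foldings}
The \emph{dual tree} of a finite system of disjoint circles on a sphere
has a vertex for each complementary region and an edge for each circle,
joining the regions on its two sides. Every tree is the dual tree of
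some system.

\begin{problem}[Lando's Problem]\label{prob:lando}~
\begin{itemize}
\item INPUT: Two trees $G$ and $H$, each with $n$ edges.
\item QUESTION: Are they friendly? That is, are there transversal
  embedded spheres $S,T\subset\mathbb{R}^3$ such that $S\cap T$ has
  dual tree $H$ on $S$ and dual tree $G$ on $T$?
\end{itemize}
\end{problem}

\begin{definition}
A \emph{folding} of $H$ is a surjective graph map $\phi\colon H\to H'$
onto a tree, sending vertices to vertices and edges to edges. Its
\emph{classes} are the preimages in $E(H)$ of the edges of $H'$. A
partition of $E(H)$ is \emph{foldable} if it consists of the classes of
some folding.
\end{definition}

\begin{lemma}\label{lem:parity}
A partition of $E(H)$ is foldable if and only if, for any two distinct
classes $P$ and $Q$, every simple path whose first and last edges lie
in $P$ contains an even number of edges of $Q$.
\end{lemma}
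\begin{proof}
Under a folding $\phi$ with these classes, such a path becomes a walk
that starts and ends on the same side of the edge $\phi(Q)$. The walk
therefore crosses that edge an even number of times.

Conversely, fix a base vertex of $H$. Let $c_Q(v)\in\mathbb{Z}/2$ be
the parity of the number of edges of $Q$ between the base vertex and
$v$. Then $v\mapsto(c_Q(v))_Q$ maps $H$ into a cube, and an edge of $P$
goes to an edge in the direction $P$. By hypothesis, for $Q\ne P$ the
function $c_Q$ is constant on the endpoints of the edges of $P$. So all
the edges of $P$ have the same image. The image of $H$ is thus a
connected graph with exactly one edge in each direction. A cycle in a
cube uses each direction an even number of times, so the image is a
tree.
\end{proof}

\subsection{Avvakumov's criterion}
Colour the vertices of $G$ black and white so that adjacent vertices
have different colours. Grouping the edges of $G$ by their black
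endpoint gives the \emph{black partition} of $E(G)$. The \emph{white
partition} is defined in the same way. The following theorem is from
\cite{Avvakumov}, where it is stated using the parity condition of
Lemma \ref{lem:parity}. We include a proof.

\begin{theorem}[Avvakumov]\label{thm:criterion}
The trees $G$ and $H$ are friendly if and only if some bijection
$E(G)\to E(H)$ carries both the black and the white partition to
foldable partitions of $E(H)$.
\end{theorem}
\begin{proof}
We may work in $S^3$, where the sphere $S$ bounds two balls.

Suppose that $S$ and $T$ are given. The circles of $S\cap T$ identify
$E(G)$ with $E(H)$. They cut $T$ into pieces, with the black pieces in
one ball and the white pieces in the other. A connected properly
embedded surface separates a ball, so the graph dual to the black
pieces in their ball is a tree. Send each region of $S$ to the region
of the ball that contains it. This is a folding of $H$, and its classes
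form the black partition. The white partition is treated in the same
way.

Conversely, draw circles with dual tree $H$ on $S$, and let
$\phi\colon H\to H'$ be a folding whose classes form the black
partition. Span the circles by disjoint discs in one of the balls. We
will modify this system of planar surfaces while keeping a
factorization $H\to H_1\to H'$ of $\phi$ through its dual tree $H_1$.
At the start $H_1=H$.

If $H_1\to H'$ is not an isomorphism then it is not locally injective,
so two edges at some vertex of $H_1$ have the same image. Join the two
corresponding surfaces by a thin tube inside their common region. The
new surface is planar, the common region stays connected, and the two
regions on the far sides are merged. The effect on $H_1$ is to fold the
two edges together. After finitely many steps we have one connected
planar surface for each black vertex, bounded by the circles of its
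class.

Do the same for the white partition in the other ball. The union $T$ of
all these surfaces consists of planar pieces glued in the pattern of
the tree $G$, so it is the required sphere.
\end{proof}

\subsection{The certificate}
\begin{corollary}\label{cor:np}
Problem \ref{prob:lando} is in NP.
\end{corollary}
\begin{proof}
The certificate is the bijection of Theorem \ref{thm:criterion}. For
each class $Q$ of either partition we compute the function $c_Q$ from
the proof of Lemma \ref{lem:parity}. We then check that it is constant
on each other class of the same partition. This takes $O(n^2)$ steps in
total.
\end{proof}

\section{Lando's problem is NP-hard}\label{sec:hard}
We will translate friendliness to a tree of diameter $4$ into a
question about retractions, and then encode bin packing in that
question.

\subsection{Bin packing}
\begin{problem}[Unary Bin Packing]\label{prob:bin}~
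\begin{itemize}
\item INPUT: Positive integers $r_1,\ldots,r_k$, $B$ and $N$, written
  in unary.
\item QUESTION: Can $k$ items of sizes $r_1,\ldots,r_k$ be distributed
  among $N$ bins so that the total size in each bin is at most $B$?
\end{itemize}
\end{problem}

This problem is NP-complete \cite[p.~226]{GJ}, and it is W[1]-hard when
parameterized by $N$ \cite{JKMS}. We need the items to be neither too
small nor too large.

\begin{lemma}\label{lem:normal}
Problem \ref{prob:bin} remains NP-hard, and W[1]-hard in $N$, on inputs
satisfying
\begin{equation}\label{eq:normal}
k\ge2,\qquad 2\le r_j<B/2\ \text{ for all } j,\qquad
r_1+\cdots+r_k\le NB.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that every $r_j\le B$ and that $\sum r_j\le NB$, since
otherwise the answer is negative. After doubling $B$ and all the sizes
we also have $r_j\ge2$. Now add $3N$ items of size $B+1$ and raise the
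capacity to $4B+3$. No bin can take four of the new items, so every bin
takes exactly three and has room $B$ left. The new input is therefore
equivalent to the old one. It has the same $N$ and satisfies
(\ref{eq:normal}).
\end{proof}

\subsection{Retracting trees}
\begin{definition}
For positive integers $b_1,\ldots,b_m$, let $G(b_1,\ldots,b_m)$ be the
tree consisting of a central vertex, its $m$ neighbours, and $b_i-1$
leaves attached to the $i$-th neighbour. It has $b_1+\cdots+b_m$ edges
and diameter at most $4$.
\end{definition}

\begin{definition}
A \emph{retraction} of $H$ is a folding of $H$ onto a subtree
$R\subseteq H$ that is the identity on $R$.
\end{definition}

\begin{proposition}\label{prop:retract}
A tree $H$ is friendly to $G(b_1,\ldots,b_m)$ if and only if it has a
retraction whose classes have sizes $b_1,\ldots,b_m$.
\end{proposition}
\begin{proof}
Colour the central vertex black. The black partition consists of the
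set of $m$ central edges together with singletons. The white partition
has classes of sizes $b_1,\ldots,b_m$, each containing exactly one
central edge.

Suppose that a bijection as in Theorem \ref{thm:criterion} is given,
and let $R\subseteq H$ be the subgraph formed by the images of the
central edges. If a simple path between two edges of $R$ contained an
edge $e$ outside $R$, it would meet the black class $\{e\}$ exactly
once. This contradicts Lemma \ref{lem:parity}, so $R$ is a subtree.

Let $\phi\colon H\to H'$ be a folding for the white partition. Its
restriction to $R$ is a surjection between two trees with $m$ edges,
and hence is an isomorphism. Then $(\phi|_R)^{-1}\circ\phi$ is the
required retraction.

Conversely, suppose that a retraction onto $R$ is given. Match the
edges at the $i$-th neighbour of the central vertex with the $i$-th
class, sending the central edge to the unique edge of that class in
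$R$. The white partition is carried to the classes of the retraction.
The black partition is carried to $E(R)$ together with singletons, and
this is foldable by Lemma \ref{lem:parity} because $R$ is connected.
\end{proof}

In particular we recover the case considered in \cite{Kolodzey}.

\begin{corollary}\label{cor:three}
Problem \ref{prob:lando} can be solved in polynomial time when $G$ has
diameter at most $3$.
\end{corollary}
\begin{proof}
Here $G=G(b,1,\ldots,1)$, so all the edges outside $R$ must be sent to
a single edge $e$. These edges then form whole branches of $H$ hanging
from the endpoints of $e$. Conversely, any such branches can be folded
onto $e$. So for each $e$ we only have to decide whether some of these
branches have $b-1$ edges in total. This is a subset sum problem in
numbers at most $n$.
\end{proof}

\subsection{A special pair of trees}
Fix an input satisfying (\ref{eq:normal}) and put $s=r_1+\cdots+r_k$.
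Take a path from $v_1$ to $v_N$ on which the vertices $v_1,\ldots,v_N$
occur in order, with consecutive ones at distance $2s$. We call this
path the \emph{spine} and the $v_i$ the \emph{hubs}. Attach leaves to
each hub until its degree is $B$, and let $H$ be the resulting
caterpillar. No edge meets two hubs, so $H$ has $n\ge NB\ge s$ edges.
Let
\[
G=G(r_1,\ldots,r_k,\underbrace{1,\ldots,1}_{n-s}).
\]
This tree has $n$ edges and diameter $4$. Since $n\le N(B+2s)$, both
trees can be constructed in polynomial time.

\begin{theorem}\label{thm:hard}
The trees $G$ and $H$ are friendly if and only if the items
$r_1,\ldots,r_k$ fit into $N$ bins of capacity $B$. Consequently
Lando's problem is NP-complete, even when one tree has diameter $4$ and
the other is a caterpillar. It is also W[1]-hard when parameterized by
the number of vertices of degree at least $3$ in the caterpillar.
\end{theorem}
\begin{proof}
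``Packing $\Rightarrow$ friendly.'' List the $B$ edges at $v_i$ so that
any spine edges come first or last. For each item $j$ in the $i$-th
bin, choose a block of $r_j$ consecutive edges of the list, with
different blocks disjoint. Since $r_j<B$, a block contains at most one
spine edge.

In each block keep one edge, namely the spine edge if there is one.
Fold the other edges of the block, which all end in leaves, onto the
kept edge while fixing $v_i$. This defines a retraction of $H$ whose
classes are the $k$ blocks and $n-s$ singletons. The trees are friendly
by Proposition \ref{prop:retract}.

``Friendly $\Rightarrow$ packing.'' Proposition \ref{prop:retract}
gives a retraction $\phi\colon H\to R$ whose classes have sizes
$r_1,\ldots,r_k,1,\ldots,1$. The subtree $R$ has $k+n-s$ edges, so
fewer than $s$ edges of $H$ lie outside it.

We claim that every hub lies in $R$. Suppose that a hub $v$ does not,
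and let $u$ be the vertex of $R$ closest to $v$. Then $d(u,v)<s$. The
map $\phi$ fixes $u$ and does not increase distances, so
\[
0<d(v,\phi(v))\le 2d(u,v)<2s.
\]
Hence $\phi(v)$ is not a hub, and it has degree at most $2$. The $B$
edges at $v$ are all sent to edges at $\phi(v)$, so they lie in at most
two classes. But every class has size less than $B/2$. This
contradiction proves the claim.

Since $R$ is connected, it contains the whole spine. Each edge outside
$R$ therefore joins a hub to a leaf, and it is sent to an edge at the
same hub. So every class of size at least $2$ consists of edges at a
single hub. These classes have sizes $r_1,\ldots,r_k$, and each hub has
degree $B$. Putting each item in the bin given by the hub of its class
yields a packing.

The remaining assertions follow from Lemma \ref{lem:normal} and
Corollary \ref{cor:np}.
\end{proof}

\section{Not every tree is friendly to a path}\label{sec:path}
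By Theorem \ref{thm:criterion}, a tree $H$ is friendly to a path
exactly when its edges can be listed as $e_1,\ldots,e_n$ so that both
partitions
\[
\mathcal{A}=\bigl\{\{e_1\},\{e_2,e_3\},\{e_4,e_5\},\ldots\bigr\},
\qquad
\mathcal{B}=\bigl\{\{e_1,e_2\},\{e_3,e_4\},\ldots\bigr\}
\]
are foldable. Throughout this section every vertex of $H$ has degree
$1$ or $3$. Then $n$ is odd, so each partition has exactly one
singleton, namely $\{e_1\}$ or $\{e_n\}$. We will show that such a list
can pass through only a small number of differently shaped branches.

\subsection{Folding edges in pairs}
\begin{lemma}\label{lem:outward}
Let $\phi\colon H\to H'$ be a folding with one singleton class
$\{f\}$, all other classes having size $2$. Direct the other edges of
$H$ away from $f$, and the other edges of $H'$ away from $\phi(f)$.
Then $\phi$ preserves directions.
\end{lemma}
\begin{proof}
Deleting a class $\{e,e'\}$ from $H$ leaves a middle component and two
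outer components. The middle component is mapped to one side of
$\phi(e)$ and the outer components to the other side.

An outer component has exactly one vertex of even degree. It therefore
has an odd number of vertices and an even number of edges. As $n$ is
odd, the middle component has an odd number of edges. These edges form
a union of classes, so $f$ is among them. Thus $e$ and $e'$ both point
away from the middle component, and that component is mapped to the
side of $\phi(e)$ containing $\phi(f)$.
\end{proof}

Fix a root vertex $o$ of $H$. The \emph{children} of an edge are the
other edges, zero or two in number, at its endpoint farther from $o$.
Suppose that a list $e_1,\ldots,e_n$ as above is given, and let $K$ be
the smallest subtree containing $o$, $e_1$ and $e_n$.

\begin{definition}
A \emph{run} is a sequence of consecutive edges of the list, none of
which lies in $K$. A \emph{step} of a run is a pair of consecutive
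edges in it. The steps belong alternately to $\mathcal{A}$ and to
$\mathcal{B}$.
\end{definition}

\begin{corollary}\label{cor:children}
If a step $\{e,e'\}$ belongs to
$\mathcal{P}\in\{\mathcal{A},\mathcal{B}\}$, then the children of $e$
and $e'$ together form a union of classes of $\mathcal{P}$.
\end{corollary}
\begin{proof}
Let $\phi$ be a folding for $\mathcal{P}$, with singleton class
$\{f\}$. Outside $K$, the directions of Lemma \ref{lem:outward} point
away from $o$. Let $w$ be the head of $\phi(e)$. It is not an endpoint
of $\phi(f)$, and $\phi(e)$ is the only edge entering it. By the lemma,
the only vertices mapped to $w$ are the heads of $e$ and $e'$. So the
children of $e$ and $e'$ are exactly the edges whose images leave $w$.
\end{proof}

\subsection{Counting branches}
Call a step $\{e,e'\}\in\mathcal{P}$ \emph{open} if $\mathcal{P}$ pairs
a child of $e$ with a child of $e'$, and \emph{closed} otherwise. By
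Corollary \ref{cor:children}, at an open step $\mathcal{P}$ matches the
two children of $e$ with the two children of $e'$.

\begin{lemma}\label{lem:closed}
An edge lying between two closed steps of a run has no children.
\end{lemma}
\begin{proof}
Let the closed steps be $\{e_{i-1},e_i\}$ and $\{e_j,e_{j+1}\}$ with
$i\le j$. Let $C$ be the set of all children of $e_i,\ldots,e_j$. By
Corollary \ref{cor:children}, $C$ is a union of classes of
$\mathcal{A}$ and also a union of classes of $\mathcal{B}$. So whenever
$C$ contains an edge, it contains the neighbours of that edge in the
list. Since $e_1\notin C$, the set $C$ is empty.
\end{proof}

\begin{definition}
All edges have the same \emph{$0$-type}. The \emph{$(h+1)$-type} of an
edge is the multiset, possibly empty, of the $h$-types of its children.
\end{definition}

\begin{proposition}\label{prop:types}
The edges of a run have at most $4^h$ different $h$-types.
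\end{proposition}
\begin{proof}
Let $a_h$ be the maximum, over all runs, of the number of steps whose
two edges have different $h$-types. Then $a_0=0$.

Consider first a run that has at least one step, and all of whose steps
are open. Its steps alternate between $\mathcal{A}$ and $\mathcal{B}$,
so the matchings arrange the children of its edges into two runs. If
the $(h+1)$-type changes at a step, then the $h$-type changes at the
corresponding step of one of these two runs. So the $(h+1)$-type
changes at most $2a_h$ times.

Now take a run with a closed step, and cut it at its first and last
closed steps, which may coincide. The two outer parts have only open
steps. By Lemma \ref{lem:closed} the edges of the middle part have no
children, so they all have the same type. Hence $a_{h+1}\le4a_h+2$. By
induction $a_h+1\le4^h$.
\end{proof}

\subsection{A special trivalent tree}
The number $t_h$ of possible $h$-types satisfies $t_0=1$ and
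$t_{h+1}=1+t_h(t_h+1)/2$. Thus $t_0,\ldots,t_6$ are
\[
1,\quad 2,\quad 4,\quad 11,\quad 67,\quad 2279,\quad 2598061.
\]

\begin{theorem}\label{thm:path}
There is a tree, all of whose vertices have degree $1$ or $3$, that is
not friendly to the path with the same number of edges.
\end{theorem}
\begin{proof}
Start with the ball of radius $21$ about a vertex $o$ in the
$3$-regular tree. It has $3\cdot2^{20}>t_6$ outermost edges. Attach at
most six further generations of edges below these, in such a way that
every $6$-type occurs. Call the resulting tree $H$. All its vertices
are within distance $27$ of $o$.

Suppose that $H$ is friendly to a path. The subtree $K$ has at most
$54$ edges, and they include the first and last edges of the list. The
other edges therefore form at most $53$ runs. By Proposition
\ref{prop:types}, the number of $6$-types in $H$ is at most
\[
54+53\cdot4^6=217142<t_6,
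\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Avvakumov}
S.~Avvakumov, \emph{How do curved spheres intersect in 3-space?},
Topology Appl. 172 (2014); arXiv:1210.7361.

\bibitem{Belousov}
V.~Belousov, \emph{A smaller counterexample to the Lando conjecture},
arXiv preprint, 2013.

\bibitem{GJ}
M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability: A
Guide to the Theory of NP-Completeness}, W.~H.~Freeman, 1979.

\bibitem{JKMS}
K.~Jansen, S.~Kratsch, D.~Marx and I.~Schlotter, \emph{Bin packing with
fixed number of bins revisited}, J. Comput. System Sci. 79 (2013),
39--49.

\bibitem{Kolodzey}
D.~Kolodzey, \emph{On friendliness between trees}, arXiv preprint,
2015.

\bibitem{Rukhovich}
A.~Rukhovich, \emph{On intersection of two embedded spheres in
3-space}, Topology Appl. 170 (2014).

\bibitem{Stallings}
J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71
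(1983), 551--565.
\end{thebibliography}
\end{document}
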